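\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[From Moving Averages to Central Limit Type Theorems]{From Moving Averages to Central Limit Type Theorems for Zeckendorf Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Zeckendorf's theorem, each positive integer is a sum of non-adjacent Fibonacci numbers in exactly one way. Miller and Wang showed that the number of summands is asymptotically Gaussian for every positive linear recurrence, and that the numbers of positive and negative summands in the far-difference representation are asymptotically jointly Gaussian. We give a short proof of both theorems using only real variables. After one normalization, each generating function is a weighted average of the preceding ones. Such a sequence converges because the gap between the largest and the smallest of its recent terms shrinks. This single fact gives the Gaussian limit, and gives the mean and the variance up to exponentially small errors. It replaces the analysis of complex roots, the method of moments and the Markov chain limit theorems of earlier proofs. We also correct two constants in the far-difference theorem.
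\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Let $F_1=1$, $F_2=2$ and $F_{n+1}=F_n+F_{n-1}$, and let $\varphi=(1+\sqrt5)/2$. Zeckendorf \cite{Ze} showed that each positive integer has exactly one expression as a sum of non-adjacent $F_n$'s. Lekkerkerker \cite{Lek} found that the integers in $[F_n,F_{n+1})$ use $n/(\varphi^2+1)+O(1)$ summands on average. The fluctuations about this average are Gaussian, as one can see from an explicit count and Stirling's formula \cite{KKMW}. Miller and Wang \cite{MW} treat the following general setting.

\begin{definition}\label{def:plrs}
Fix integers $c_1,\dots,c_L\ge0$ with $c_1,c_L>0$. Their \textbf{Positive Linear Recurrence Sequence (PLRS)} is given by $H_1=1$ and
\[
H_{n+1}\ =\ \begin{cases}c_1H_n+\cdots+c_nH_1+1&\text{if }1\le n<L,\\ c_1H_n+\cdots+c_LH_{n+1-L}&\text{if }n\ge L.\end{cases}
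\]
We assume $M:=c_1+\cdots+c_L\ge2$. This excludes only the constant sequence $H_n=1$, and makes $H_n$ strictly increasing.

A \textbf{block} is a string of digits $c_1\dots c_{s-1}a$ with $1\le s\le L$ and $0\le a<c_s$. A string $a_1\dots a_n$ with $a_1>0$ is \textbf{legal} if either
\begin{enumerate}
\item $n<L$ and the string is $c_1\dots c_n$, or
\item it consists of a block, then some zeros (possibly none), then a legal or empty string.
\end{enumerate}
The \textbf{value} of $a_1\dots a_n$ is $\sum_i a_iH_{n+1-i}$. A legal string of value $N$ is a \textbf{legal decomposition} of $N$, and its \textbf{number of summands} is $a_1+\cdots+a_n$.
\end{definition}

\begin{theorem}[Generalized Zeckendorf's Theorem for PLRS]\label{thm:zeck}
Each positive integer has exactly one legal decomposition. It has length $n$ if and only if the integer lies in $[H_n,H_{n+1})$.
\end{theorem}

Let $K_n$ be the number of summands of an integer drawn uniformly from $[H_n,H_{n+1})$.

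\begin{theorem}[Generalized Lekkerkerker's Theorem for PLRS]\label{thm:lek}
There are constants $C>0$, $\sigma>0$, $d$, $d'$ and $\gamma\in(0,1)$, determined by $c_1,\dots,c_L$, for which
\[
\E[K_n]\ =\ Cn+d+O(\gamma^n),\qquad \var(K_n)\ =\ \sigma^2n+d'+O(\gamma^n).
\]
\end{theorem}

\begin{theorem}[Gaussian Behavior for PLRS]\label{thm:gauss}
As $n\to\infty$, the random variable $(K_n-\E[K_n])/\sqrt{\var(K_n)}$ tends to $N(0,1)$, weakly and in all moments.
\end{theorem}

See also \cite{GT} for earlier work on the decomposition and the mean, and \cite{DG} for earlier central and local limit theorems.

The second main result of \cite{MW} concerns signed sums. A \textbf{far-difference representation} is a sum of terms $\pm F_i$ in which terms of equal sign have indices at least 4 apart and terms of opposite sign have indices at least 3 apart. Put $S_n=0$ for $n\le0$ and $S_n=F_n+S_{n-4}$ for $n\ge1$. Alpert \cite{Al} proved that each integer has exactly one such representation, and that its leading term is $F_n$ precisely when the integer lies in $(S_{n-1},S_n]$.

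\begin{theorem}[Lekkerkerker's Theorem and Gaussian Behavior for Far-Difference Representations]\label{thm:far}
Let $\cK_n$ and $\cL_n$ count the positive and the negative summands of an integer drawn uniformly from $(S_{n-1},S_n]$. For some $\gamma\in(0,1)$,
\[
\E[\cK_n]\ =\ \frac n{10}+\frac{95+23\sqrt5}{200}+O(\gamma^n),\qquad
\E[\cK_n]-\E[\cL_n]\ =\ \frac\varphi2+O(\gamma^n),
\]
and both variances are $\frac{29\sqrt5-25}{1000}\,n+O(1)$. The standardized pair tends weakly to a bivariate Gaussian with correlation $\frac{10\sqrt5-121}{179}\approx-0.551$. The standardizations of $\cK_n+\cL_n$ and $\cK_n-\cL_n$ tend jointly to independent Gaussians.
\end{theorem}

Two of these constants differ from the ones stated in \cite{MW}; Remark \ref{rem:constants} explains why.

The earlier proofs of Gaussian behavior closest to ours follow three routes.

\emph{Roots of the denominator.} Miller and Wang expand a rational generating function in partial fractions, control all the complex roots as a parameter moves, and compute every moment. For signed decompositions, Demontigny, Do, Kulkarni, Miller and Varma \cite{DDKMV} replace the moment computation by a Taylor expansion. The most economical form of this route is the quasi-power method of Bender \cite{Be} and Hwang \cite{Hw}; see \cite[Chapter IX]{FS}. There one shows that a single pole dominates, that it continues to do so under a complex perturbation, and that its residue is nonzero. Contour integrals then give the coefficients and control the derivatives of the error.

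\emph{Recurrences for the moments.} Li and Miller \cite{LM} prove a central limit theorem for general two-dimensional recurrences. They use the dominant root and Binet's formula to analyze perturbed weighted averages, and then find the asymptotics of all moments by induction.

\emph{Markov chains.} Ben-Ari and Miller \cite{BM} realize the digits as a conditioned Markov chain. They apply the Perron--Frobenius theorem, Doob's transform and the central limit theorem for Markov chains.

The proof below needs no information about complex roots or eigenvalues, computes no moment beyond the second, and assumes no central limit theorem. Apart from calculus, it uses only two standard criteria for weak convergence.
\begin{itemize}
\item (Curtiss \cite{Cu}) If $\E[e^{sY_n}]\to\E[e^{sY}]$ for each real $s$, all these expectations being finite, then $Y_n\to Y$ weakly.
\item (Cram\'er--Wold \cite[Section 29]{Bi}) Random vectors $Y_n$ tend weakly to $Y$ if $v\cdot Y_n\to v\cdot Y$ weakly for each fixed vector $v$.
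\end{itemize}

\subsection{Sketch of Proofs}

The Fibonacci case shows the whole method. Let $G_n(t)$ be the sum of $e^{tK_n}$ over $[F_n,F_{n+1})$. Then $G_n=G_{n-1}+e^tG_{n-2}$. For real $t$, let $\lambda(t)>1$ solve $\lambda^2=\lambda+e^t$, and put $u_n=G_n/\lambda^n$ and $p=1/\lambda$. The recurrence becomes
\[
u_n\ =\ p\,u_{n-1}+(1-p)\,u_{n-2}.
\]
Each term lies between the two before it, and the distance between neighbors shrinks by the factor $1-p$. So $u_n$ tends to a positive continuous function, uniformly for $|t|\le1$. In the identity
\[
\E[e^{tK_n}]\ =\ \left(\frac{\lambda(t)}{\lambda(0)}\right)^{n}\frac{u_n(t)}{u_n(0)}
\]
take $t=s/\sqrt n$. The last factor tends to 1, and the quadratic Taylor expansion of $\log\lambda$ produces the Gaussian. For a general recurrence we follow the maximum and minimum of $L$ consecutive terms instead of two.

The ingredients have their own history. The normalization is the usual exponential tilting of a renewal equation \cite[Section XI.6]{Fe}. Shrinking the gap between a maximum and a minimum is the classical argument for convergence of a regular Markov chain \cite[Chapter IV]{KS}. The closing Taylor expansion is the one in \cite{Be,Hw,DDKMV}. The recurrence \eqref{eq:plrsrec} and the generating function \eqref{eq:P} appear in \cite{MW}, and we rederive them. Our formulas for $C$ and $\sigma^2$ are those of \cite{LM}, where Lemma \ref{lem:avg} also has a close relative, proved by Binet's formula. We follow Miller, Nelson, Pan and Xu \cite{MNPX} in indexing blocks by digit sum and in using the block $0$ to bound the variance from below. The simplification offered here is to apply the averaging argument to the generating function itself, uniformly in real $t$.

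Section \ref{sec:zeck} proves Theorem \ref{thm:zeck}, and Section \ref{sec:gf} derives and normalizes the recurrence. Theorems \ref{thm:lek}, \ref{thm:gauss} and \ref{thm:far} are proved in Sections \ref{sec:lek}, \ref{sec:gauss} and \ref{sec:far}.

\section{Proof of Theorem \ref{thm:zeck} (Generalized Zeckendorf)}\label{sec:zeck}

Let $W_n$ be the set of strings of length $n$ that are legal or empty once their leading zeros are deleted. The single digit $0$ is a block, and all other blocks begin with a positive digit. Definition \ref{def:plrs} therefore says that $W_n$ consists of
\begin{equation}\label{eq:W}
\begin{gathered}
\text{all blocks of length $s\le n$ followed by any member of $W_{n-s}$,}\\
\text{together with $c_1\dots c_n$ if $n<L$.}
\end{gathered}
\end{equation}

We show by induction that the value is a bijection from $W_n$ to the integers in $[0,H_{n+1})$. This is clear for $n=0$. For $n\ge1$, the strings starting with the block $c_1\dots c_{s-1}a$ take, once each, the $H_{n+1-s}$ consecutive values beginning at
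\[
c_1H_n+\cdots+c_{s-1}H_{n+2-s}+aH_{n+1-s}.
\]
In lexicographic order of $(s,a)$, each of these runs starts just after the previous one ends. Together they tile the interval $[0,\sum_{s\le\min(n,L)}c_sH_{n+1-s})$. For $n\ge L$ this is $[0,H_{n+1})$. For $n<L$ it omits only $H_{n+1}-1$, which is the value of $c_1\dots c_n$. This completes the induction.

The strings starting with $0$ account for $[0,H_n)$. Hence the legal strings of length $n$ correspond bijectively to $[H_n,H_{n+1})$, and these intervals partition the positive integers. \qed

\section{The Generating Function as a Moving Average}\label{sec:gf}

In lexicographic order, the blocks have digit sums $0,1,\dots,M-1$. Let $\ell_j$ be the length of the block with digit sum $j$, so that $\ell_0=1$. Let $A_n(t)$ be the sum of $e^{t(a_1+\cdots+a_n)}$ over $W_n$. By \eqref{eq:W}, $A_n=\sum_je^{jt}A_{n-\ell_j}$ for $n\ge L$. The same sum over the legal strings of length $n$ is $G_n=A_n-A_{n-1}$, so
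\begin{equation}\label{eq:plrsrec}
G_n(t)\ =\ \sum_{j=0}^{M-1}e^{jt}\,G_{n-\ell_j}(t)\qquad(n>L).
\end{equation}

To cover far-difference representations as well, we allow other exponents.

\begin{definition}\label{def:rec}
For $n\ge1$, let $X_n$ be a real function on a finite nonempty set $\Omega_n$ with the uniform measure, and let $G_n(t)=\sum_{\omega\in\Omega_n}e^{tX_n(\omega)}$. We say $\{X_n\}$ has a \textbf{block recurrence} if
\begin{equation}\label{eq:rec}
G_n(t)\ =\ \sum_je^{w_jt}\,G_{n-\ell_j}(t)\qquad(n>L,\ t\in\mathbb R)
\end{equation}
for a finite list of pairs $(\ell_j,w_j)\in\{1,\dots,L\}\times\mathbb R$ with $\ell_0=1$.
\end{definition}

Fix such a sequence. As a function of $y\in\mathbb R$, the sum $\sum_je^{w_jt-\ell_jy}$ falls from $\infty$ to $0$ with negative derivative. It thus equals 1 at a unique point $y=\psi(t)$, and $\psi$ is smooth by the implicit function theorem. Set
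\[
p_j(t)\ =\ e^{w_jt-\ell_j\psi(t)},\qquad u_n(t)\ =\ e^{-n\psi(t)}G_n(t).
\]
Then \eqref{eq:rec} says that $u_n$ is a weighted average of its predecessors:
\begin{equation}\label{eq:avg}
u_n\ =\ \sum_jp_j\,u_{n-\ell_j}\quad(n>L),\qquad p_j>0,\qquad\sum_jp_j\ =\ 1.
\end{equation}
Since $\E[e^{tX_n}]=G_n(t)/G_n(0)$, we also have
\begin{equation}\label{eq:mgf}
\log\E[e^{tX_n}]\ =\ n\bigl(\psi(t)-\psi(0)\bigr)+\log u_n(t)-\log u_n(0).
\end{equation}

Differentiating $\sum_jp_j=1$ once and twice gives
\[
\sum_jp_j\,(w_j-\ell_j\psi')\ =\ 0,\qquad \sum_jp_j\,\bigl((w_j-\ell_j\psi')^2-\ell_j\psi''\bigr)\ =\ 0.
\]
Let $\rho=e^{-\psi(0)}$, the positive solution of $\sum_j\rho^{\ell_j}=1$, and let $m=\sum_j\ell_j\rho^{\ell_j}$. At $t=0$ we obtain
\begin{equation}\label{eq:const}
C\ :=\ \psi'(0)\ =\ \frac1m\sum_j\rho^{\ell_j}w_j,\qquad
\sigma^2\ :=\ \psi''(0)\ =\ \frac1m\sum_j\rho^{\ell_j}(w_j-C\ell_j)^2.
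\end{equation}

\section{Proof of Theorem \ref{thm:lek} (Generalized Lekkerkerker)}\label{sec:lek}

All estimates in this section are uniform for $t\in I=[-1,1]$. We say that functions $v_n$ \emph{converge geometrically} if $v_n=v+O(\gamma^n)$ for some function $v$ and some $\gamma\in(0,1)$.

\begin{lemma}\label{lem:avg}
Let $v_1,v_2,\dots$ be continuous real functions on $I$. If
\[
v_n\ =\ \sum_jp_j\,v_{n-\ell_j}+O(\theta^n)\qquad(n>L)
\]
for some $\theta\in(0,1)$, then $v_n$ converges geometrically.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min_Ip_0>0$. For $n\ge L$, let $a_n$ and $b_n$ be the pointwise minimum and maximum of $v_{n-L+1},\dots,v_n$. By induction on $i$,
\[
v_{n+i}-a_n\ \ge\ \varepsilon^i(v_n-a_n)-O(\theta^n)\qquad(0\le i\le L).
\]
Indeed, for $i\ge1$ the left side is $\sum_jp_j(v_{n+i-\ell_j}-a_n)+O(\theta^n)$. As $\ell_0=1$, the term $j=0$ supplies the bound, and every other term is at least $-O(\theta^n)$. Taking the minimum over $1\le i\le L$, and arguing likewise for $-v_n$, we get
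\[
a_{n+L}-a_n\ \ge\ \varepsilon^L(v_n-a_n)-O(\theta^n),\qquad
b_n-b_{n+L}\ \ge\ \varepsilon^L(b_n-v_n)-O(\theta^n).
\]
The sum of these inequalities is
\[
b_{n+L}-a_{n+L}\ \le\ (1-\varepsilon^L)(b_n-a_n)+O(\theta^n).
\]
Hence $b_n-a_n=O(\gamma^n)$ for any $\gamma\in(\theta,1)$ with $\gamma^L>1-\varepsilon^L$. Finally $|v_{n+1}-v_n|\le b_n-a_n+O(\theta^n)=O(\gamma^n)$, and we sum over $n$.
\end{proof}

\begin{proposition}\label{prop:moments}
If $\{X_n\}$ has a block recurrence, then $u_n$ converges geometrically to a smooth positive function $u$ on $I$. For some $\gamma\in(0,1)$,
\[
\E[X_n]\ =\ Cn+(\log u)'(0)+O(\gamma^n),\qquad
\var(X_n)\ =\ \sigma^2n+(\log u)''(0)+O(\gamma^n).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:avg} applies to \eqref{eq:avg}. The limit $u$ is positive because averaging preserves the bound $u_n\ge\min(u_1,\dots,u_L)>0$.

Suppose the derivatives of $u_n$ of order less than $r$ converge geometrically. Differentiating \eqref{eq:avg} $r$ times gives
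\[
u_n^{(r)}\ =\ \sum_jp_j\,u^{(r)}_{n-\ell_j}+\sum_{s=1}^r\binom rs\sum_jp_j^{(s)}u^{(r-s)}_{n-\ell_j}.
\]
In the last sum over $j$, the coefficients $p_j^{(s)}$ add up to $0$, and the factors $u^{(r-s)}_{n-\ell_j}$ are geometrically close to a common limit. That sum is therefore geometrically small, and Lemma \ref{lem:avg} applies to $u_n^{(r)}$. By induction every derivative converges geometrically. As the convergence is uniform, $u$ is smooth and the limits are its derivatives.

The mean and variance of $X_n$ are the first two derivatives of \eqref{eq:mgf} at $t=0$, so the formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lek}]
By \eqref{eq:plrsrec}, Proposition \ref{prop:moments} applies to $K_n$ with $w_j=j$. Since $M\ge2$, formula \eqref{eq:const} gives $C>0$. Its term $j=0$ then gives $\sigma^2\ge\rho C^2/m>0$.
\end{proof}

\section{Gaussian Behavior}\label{sec:gauss}

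\begin{proposition}\label{prop:clt}
If $\{X_n\}$ has a block recurrence, then $Y_n=(X_n-Cn)/\sqrt n$ tends to $N(0,\sigma^2)$, weakly and in all moments.
\end{proposition}

\begin{proof}
Fix $s\in\mathbb R$ and take $t=s/\sqrt n$ in \eqref{eq:mgf}. Both $u_n(t)$ and $u_n(0)$ tend to $u(0)>0$, since $u_n\to u$ uniformly on $I$ and $u$ is continuous. By Taylor's theorem,
\[
\log\E[e^{sY_n}]\ =\ n\bigl(\psi(t)-\psi(0)-\psi'(0)t\bigr)+o(1)\ \longrightarrow\ \frac{\sigma^2s^2}2.
\]
Curtiss's theorem gives weak convergence. The cases $s=\pm1$ show that $\E[e^{|Y_n|}]$ is bounded, so each power of $Y_n$ is uniformly integrable and the moments converge too.
\end{proof}

Theorem \ref{thm:gauss} follows, because $\E[K_n]=Cn+O(1)$ and $\var(K_n)\sim\sigma^2n$ with $\sigma>0$. \qed

\section{Far-Difference Representation}\label{sec:far}

No further estimates are needed for Theorem \ref{thm:far}. We find a block recurrence and evaluate its constants.

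\subsection{The Generating Function}

A representation with leading term $F_n$ is $F_n$ plus an arbitrary representation of one of three kinds: the empty one, one led by $F_k$ with $k\le n-4$, or one led by $-F_k$ with $k\le n-3$.

This description also yields Alpert's theorem. By induction on $n$ and the symmetry of signs, the remainders take each value in $[-S_{n-3},S_{n-4}]$ once. Since $S_{n-1}+S_{n-3}=F_{n-1}+F_{n-3}+\cdots=F_n-1$, adding $F_n$ gives each value in $(S_{n-1},S_n]$ once.

Give weight $x^ky^lz^n$ to a representation with $k$ positive terms, $l$ negative terms and leading index $n$. Let the formal power series $P$ and $Q$ be the total weights of those with positive and with negative leading term. The description above and its mirror image read
\[
(1-z)P\ =\ x(z+z^4P+z^3Q),\qquad(1-z)Q\ =\ y(z+z^4Q+z^3P).
\]
We solve for $P$ and cancel a factor $1-z$:
\begin{equation}\label{eq:P}
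P\ =\ \frac{xz(1-z-yz^4)+xyz^4}{(1-z-xz^4)(1-z-yz^4)-xyz^6}
\ =\ \frac{xz+xyz^4}{1-z-(x+y)z^4-xyz^6-xyz^7}.
\end{equation}

\subsection{Lekkerkerker's Theorem and Gaussian Behavior}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Fix real $\alpha,\beta$ and let
\[
X_n\ =\ \alpha(\cK_n+\cL_n)+\beta(\cK_n-\cL_n).
\]
With $x=e^{(\alpha+\beta)t}$ and $y=e^{(\alpha-\beta)t}$ we have $P=\sum_nG_n(t)z^n$. By \eqref{eq:P}, $\{X_n\}$ has a block recurrence with $L=7$, whose five pairs form the first two rows of this table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
\ell_j&1&4&4&6&7\\
w_j&0&\alpha+\beta&\alpha-\beta&2\alpha&2\alpha\\ \hline
\rho^{\ell_j}&\rho&2-3\rho&2-3\rho&5-8\rho&13\rho-8\\
w_j-C\ell_j&-\alpha/5&\alpha/5+\beta&\alpha/5-\beta&4\alpha/5&3\alpha/5
\end{array}
\]
Here $\rho=1/\varphi$: the third row lists the powers of this number, reduced by $\rho^2=1-\rho$, and they add up to 1. From the first three rows,
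\[
m\ =\ 10(2\rho-1)\ =\ \frac{10}{2\rho+3},\qquad C\ =\ \frac{2\alpha(2\rho-1)}m\ =\ \frac\alpha5.
\]
This gives the last row, and then \eqref{eq:const} gives
\begin{equation}\label{eq:farvar}
\sigma^2\ =\ \frac{2\rho+3}{10}\left(\frac{12-16\rho}{25}\,\alpha^2+(4-6\rho)\beta^2\right)
\ =\ \frac{2\sqrt5}{125}\,\alpha^2+\frac{\sqrt5-1}{10}\,\beta^2.
\end{equation}

For the constant term of the mean we need $u$. Since $u_n\to u$, substituting $z=re^{-\psi}$ in \eqref{eq:P} shows that
\[
u\ =\ \lim_{r\uparrow1}\,(1-r)\sum_nu_nr^n\ =\ \frac{xe^{-\psi}+xye^{-4\psi}}{\sum_j\ell_jp_j}.
\]
Using $\rho+\rho^4=2\rho^2$ and the table, we find
\begin{align}
(\log u)'(0)\ &=\ \frac{\rho\,(4\alpha/5+\beta)+\rho^4\,(6\alpha/5)}{\rho+\rho^4}-\frac1m\sum_j\ell_j\rho^{\ell_j}(w_j-C\ell_j)\notag\\
&=\ \frac{5-\rho}5\,\alpha+\frac\varphi2\,\beta-\frac{8-4\rho}{25}\,\alpha
\ =\ \frac{35-\sqrt5}{50}\,\alpha+\frac\varphi2\,\beta.\label{eq:farmean}
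\end{align}
Proposition \ref{prop:moments} with $(\alpha,\beta)=(\frac12,\pm\frac12)$ now gives the stated means and variances.

Proposition \ref{prop:clt} holds for every $(\alpha,\beta)$, and \eqref{eq:farvar} has no $\alpha\beta$ term. By the Cram\'er--Wold theorem,
\[
\frac1{\sqrt n}\left(\cK_n+\cL_n-\frac n5,\ \cK_n-\cL_n\right)\ \longrightarrow\ (U,V)
\]
weakly, where $U$ and $V$ are independent centered Gaussians with variances $2\sqrt5/125$ and $(\sqrt5-1)/10$. Hence $(\cK_n-n/10,\ \cL_n-n/10)/\sqrt n$ tends to the Gaussian vector $\frac12(U+V,U-V)$, whose correlation is
\[
\frac{\var(U)-\var(V)}{\var(U)+\var(V)}\ =\ \frac{25-21\sqrt5}{29\sqrt5-25}\ =\ \frac{10\sqrt5-121}{179}.
\]
By Proposition \ref{prop:moments}, standardizing with the exact means and variances only rescales the coordinates of these limits.
\end{proof}

\begin{remark}\label{rem:constants}
The introduction of \cite{MW} gives the variances as $\frac{15+21\sqrt5}{1000}n$. The correlation in Section 6 of that paper is computed from $\frac{29\sqrt5-25}{1000}n$, which agrees with \eqref{eq:farvar}.

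The constant term of $\E[\cK_n]$ is given in \cite{MW} as $\frac{371-113\sqrt5}{40}\approx2.958$, whereas \eqref{eq:farmean} gives $\frac{95+23\sqrt5}{200}\approx0.732$. In the notation of their Section 6, the value used for $\hat E'(1)/\hat E(1)$ is that of $\hat E'(1)$. After division by $\hat E(1)=10/\varphi^2$, their calculation returns our constant. As a numerical check, the $104$ integers in $(S_{11},S_{12}]$ have $201$ positive summands in all. Thus $\E[\cK_{12}]\approx1.9327$, and Theorem \ref{thm:far} predicts $1.9321$.

Finally, $\cK_n+\cL_n$ and $\cK_n-\cL_n$ have the same parity. Their independence is thus a statement about the limit, as it is in the proof in \cite{MW}.
\end{remark}

\section{Conclusion and Future Research}

The argument used only that the recurrence \eqref{eq:rec} has positive coefficients and a step of length one, so other digit statistics need no new work. For example, let $w_j$ be the number of nonzero digits in the block with digit sum $j$. Then $X_n$ counts the distinct $H_i$'s in the decomposition. Again $w_0=0$ and $C>0$, so $\sigma>0$ and the limit is Gaussian. This statistic is raised at the end of \cite{MW}, and is among the additive functionals treated in \cite{BM}.

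Two questions about the reach of the method remain.
\begin{enumerate}
\item The theorem of Li and Miller \cite{LM} permits some negative coefficients in the two-dimensional recurrence. How far can the positivity in Lemma \ref{lem:avg} be relaxed without lengthening its proof?
\item Complex methods also give rates of convergence \cite{Hw} and local limit theorems \cite{Be,DG}. Is there an equally short real argument for these refinements?
\end{enumerate}

\end{document}
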